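\documentclass[12pt]{amsart}

\usepackage{times,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\BH}{\mathbf{H}}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\Mb}{\overline{M}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Barriers and Minimal Surfaces]{Barriers and Closed Minimal Surfaces\\ in Hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a complete orientable hyperbolic $3$-manifold with finitely generated fundamental group and no rank-$1$ cusps contains a closed embedded minimal surface, unless it is a compression body whose inner ends are all cusps or geometrically infinite. This is a theorem of Coskunuzer with a corrected list of exceptions. We show by an example that the original statement is false.
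\end{abstract}

\maketitle

\section{Introduction}

A closed Riemannian $3$-manifold always carries a closed embedded minimal surface, by Almgren--Pitts theory \cite{Pi}. When the topology permits, one can also be found by minimizing area \cite{MSY,HS}. Both methods may fail in a noncompact manifold, because the competing surfaces can leave every compact set. This leads to the following question, raised in \cite{Co}.

\begin{question}
When does a complete hyperbolic $3$-manifold carry a closed embedded minimal surface?
\end{question}

As in \cite{Co}, $M$ will denote a complete, connected, orientable hyperbolic $3$-manifold with finitely generated fundamental group and no rank-$1$ cusps. If $M$ has finite volume, the surface always exists \cite{Pi,CHMR1,CHMR2}. In general, Coskunuzer \cite[Theorem 1.2]{Co} states that it exists unless $M$ is a geometrically infinite product or a handlebody. These two families, and rank-$1$ cusps, are studied further in \cite{CHLV}.

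Our aim is a simpler proof of Coskunuzer's theorem. We do not prove it exactly as printed, because {\em the printed statement is false}: a third family has to be excluded.

By tameness, $M$ is the interior of a compact manifold $\Mb$. We call $M$ {\em exceptional} if $\Mb$ is a compression body and every component of the inner boundary $\partial_-\Mb$ faces a cusp or a geometrically infinite end (see Section \ref{sec-ends} for the definitions). There are three kinds:

\begin{itemize}
\item \textit{Type I:} $\Mb\simeq S\times[0,1]$, where $S$ has genus at least $2$, and some end is geometrically infinite.
\item \textit{Type II:} $\Mb$ is a handlebody, that is, $\partial_-\Mb=\emptyset$.
\item \textit{Type III:} All other exceptional manifolds.
\end{itemize}

Types I and II are the exceptions in \cite{Co}. Apart from $T^2\times\BR$, a Type III manifold has a compressible end, and its group is a nontrivial free product.

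\begin{thm} \label{thm-main}
If $M$ is not exceptional, then $M$ contains a smoothly embedded closed minimal surface.
\end{thm}

\noindent {\em Outline of the Proof:} Suppose there is no such surface. One minimization with prescribed mean curvature puts a smooth surface in each end which is either strictly mean convex or strictly mean concave. Min-max shows that these barriers are not all concave. Area minimization shows that every incompressible surface is parallel into an end with a concave barrier. Compressing a convex end as far as possible then exhibits $M$ as an exceptional manifold.

The division of the ends into convex and concave ones is the scheme of \cite{Co}. We also use the same general tools: tameness, least area surfaces, the min-max theorem for mean concave domains \cite{Mo,So}, and the cusp estimate of \cite{CHMR2}. The rest is shorter. We need no shrinkwrapping, exiting geodesics, thin obstacle regularity or smoothing of singular barriers. One consequence of the monotonicity formula replaces the three diameter lemmas. We do not distinguish bounded from unbounded geometry, or argue by the number of ends. The idea of producing convex or concave barriers by prescribing mean curvature is Gromov's \cite[Section 2.2]{Gr}; see also \cite{Da}.

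\vspace{.2cm}

\noindent {\em Exceptional Manifolds:} The next result explains why Type III must be added.

\begin{thm} \label{thm-exc} \
\begin{enumerate}
\item There is a geometrically finite Type III manifold, with group $\BZ^2*\BZ$, one rank-$2$ cusp and one end of genus $2$, which contains no closed minimal surface.
\item If every cusp-free Type III manifold contains a closed embedded minimal surface, then so does every cusp-free singly degenerate manifold $S\times\BR$.
\end{enumerate}
\end{thm}

Part (1) is a counterexample to \cite[Theorem 1.2]{Co}. Part (2) shows that, even without cusps, the printed statement would settle a Type I case which \cite{Co} leaves open. We do not settle that case.

Section 2 collects the background and proves the diameter lemma. Section 3 contains the proof of Theorem \ref{thm-main}. Section 4, which is independent of that proof, establishes Theorem \ref{thm-exc} and lists what remains open.

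\section{Preliminaries}

We write $|\Sigma|$ for area, and index means Morse index. Minimal surfaces are allowed to be one-sided. This is unavoidable: in the Fuchsian twisted line bundle over a nonorientable surface, the zero section is the only closed minimal surface.

\subsection{Ends and Compression Bodies.} \label{sec-ends} \

\vspace{.2cm}

By \cite{Ag,CG}, $M$ is the interior of a compact irreducible manifold $\Mb$. Thus we may write
$$M=C\cup\big(\partial C\times[0,\infty)\big),$$
where $C\simeq\Mb$ is a smooth compact domain. The components of $\partial C\times[0,\infty)$ are the {\em ends} of $M$. We count cusps among the ends.

If $\pi_1(M)$ is abelian, then $M$ is $\BH^3$, an open solid torus, or $\BH^3/\BZ^2$. All of these are exceptional, so we assume in Sections 2 and 3 that $\pi_1(M)$ is nonabelian. Then the torus ends are the rank-$2$ cusps, and the other ends have genus at least $2$. One of the latter is {\em geometrically finite} if it meets the convex core in a bounded set, and {\em geometrically infinite} otherwise. A manifold $S\times\BR$ with one end of each kind is {\em singly degenerate}.

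Let $S$ be a closed connected orientable surface. A {\em compression body} $W$ is obtained from $S\times[0,1]$ by attaching $2$-handles to $S\times\{1\}$, and filling the boundary spheres on that side with balls. We put $\partial_+W=S\times\{0\}$ and $\partial_-W=\partial W-\partial_+W$. The ends facing $\partial_-W$ are the {\em inner ends}. An {\em incompressible surface} will always be closed, connected, two-sided and of positive genus. We use two classical facts.

\begin{lem} \label{toplem} \
\begin{enumerate}
\item \cite[Section 2]{Bo} For each component $S$ of $\partial\Mb$, there is a compression body $W\subset\Mb$ with $\partial_+W=S$, such that each component of $\partial_-W$ is an incompressible surface in $M$.
\item \cite[Section 3]{Wa} An incompressible surface which can be isotoped into an end of $M$ is parallel to the corresponding component of $\partial\Mb$.
\end{enumerate}
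\end{lem}

\subsection{Cusps and Margulis Tubes.} \

\vspace{.2cm}

Let $(T^2,ds^2)$ be a flat torus of diameter $1$. Fix a smooth bounded function $\varphi$ on $[-\frac12,\infty)$ such that $\varphi(t)=t$ for $t\leq 1$, $\varphi'>0$, and all derivatives of $\varphi$ are bounded.

\begin{lem} \label{cusplem} \cite[Proposition 1]{CHMR2}
Give $T^2\times[-\frac12,\infty)$ the metric $dt^2+\Lambda^2e^{-2\varphi(t)}ds^2$. If $\Lambda>0$ is small enough, then every compact embedded minimal surface of index at most $1$ with boundary in $\{t=-\frac12\}$ lies in $\{t\leq 0\}$.
\end{lem}

For every small $\Lambda$, each cusp of $M$ has a neighborhood $T^2\times[-\frac12,\infty)$ with metric $dt^2+\Lambda^2e^{-2t}ds^2$. Following \cite{CHMR1}, we replace $e^{-2t}$ there by $e^{-2\varphi(t)}$. This gives a complete metric $g$ on $M$, which differs from the hyperbolic metric only deep inside the cusps. {\em Until the end of Section 3, all measurements refer to $g$ unless stated otherwise.} By Lemma \ref{cusplem}, a closed embedded $g$-minimal surface of index at most $1$ is minimal for the hyperbolic metric.

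Fix a number smaller than the Margulis constant. The corresponding closed Margulis tubes are compact and pairwise disjoint, and each compact set meets only finitely many of them. The curvature of $g$ is bounded. Since $\varphi$ is bounded, the injectivity radius of $g$ has a positive lower bound outside the tubes. So the monotonicity formula gives $\rho,a>0$ with the following property.

\begin{itemize}
\item[$(*)$] If $x$ is not in the interior of a tube, then every properly embedded minimal surface in $B_\rho(x)$ which passes through $x$ has area at least $a$.
\end{itemize}

\subsection{Bounded Diameter Lemma.} \

\vspace{.2cm}

The next lemma is a form of Thurston's principle of bounded diameter modulo the thin part; compare \cite[Section 3]{CHLV}. It makes no assumption on genus or incompressibility.

\begin{lem} \label{diamlem}
For every compact $K\subset M$ and every $A>0$, there is a compact set $K'\supset K$ with the following property. Let $\Sigma$ be a closed connected embedded surface which meets $K$. If $\Sigma\cap(K'-K)$ is minimal and has area at most $A$, then $\Sigma\subset K'$.
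\end{lem}

\begin{proof}
Put $K_0=K$. Let $K_{j+1}$ be the union of the closed $2\rho$-neighborhood of $K_j$ and all the closed tubes which meet this neighborhood. Each $K_j$ is compact. For $j\geq 1$, the frontier $\partial K_j$ misses the interiors of the tubes, and has distance at least $2\rho$ from $K_{j-1}$.

Choose an integer $n>A/a$, and let $K'=K_{n+1}$. If $\Sigma\not\subset K'$, then by connectedness $\Sigma$ contains a point $x_j\in\partial K_j$ for each $j=1,\dots,n$. The open balls $B_\rho(x_j)$ are disjoint and lie in $K'-K$. By $(*)$, the area of $\Sigma$ in them is at least $na>A$, a contradiction.
\end{proof}

A {\em truncation} of $M$ is a domain $D=C\cup(\partial C\times[0,R])$, together with a metric $g_D$ which agrees with $g$ outside a thin collar of $\partial D$ and makes $\partial D$ strictly mean convex. A conformal change in the collar produces such a metric. We say that a truncation is {\em sufficiently large} if $g_D=g$ near a suitable compact set, fixed in advance.

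\begin{cor} \label{trapcor}
Fix a compact set $K$ and $A>0$, and let $(D,g_D)$ be a sufficiently large truncation. Let $\Sigma\subset D$ be a closed connected embedded $g_D$-minimal surface of $g_D$-area at most $A$ and index at most $1$. If $\Sigma$ meets $K$, then $\Sigma$ is minimal for the hyperbolic metric.
\end{cor}

\begin{proof}
Take $g_D=g$ near $K'$. Lemma \ref{diamlem} gives $\Sigma\subset K'$. So $\Sigma$ is $g$-minimal of index at most $1$, and Lemma \ref{cusplem} applies.
\end{proof}

\subsection{Min-Max Surfaces and Least Area Surfaces.} \

\vspace{.2cm}

We quote two existence theorems. Neither involves hyperbolic geometry.

\begin{lem} \label{minmaxlem} \cite{So}
Let $\Omega\subset M$ be a smooth compact domain such that the mean curvature vector of $\partial\Omega$ is nowhere zero and points out of $\Omega$. There is $A>0$ such that every sufficiently large truncation contains a closed embedded minimal surface which meets $\Omega$, has area at most $A$, and has index at most $1$.
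\end{lem}

This is \cite[Claim 2.4]{So}, whose hypothesis is verified for such domains in the proof of \cite[Corollary 2.2(2)]{So}. Min-max for mean concave domains, without the index bound, is due to Montezuma \cite{Mo}.

\begin{lem} \label{LAlem} \cite{MSY}, \cite[Sections 5 and 6]{HS}
Let $N$ be a compact, orientable, irreducible Riemannian $3$-manifold with strictly mean convex boundary. Let $G$ be an incompressible surface in its interior. Then the interior of $N$ contains a closed connected embedded stable minimal surface $\Sigma$ with $|\Sigma|\leq|G|$, such that $G$ is isotopic to $\Sigma$ or to the boundary of a tubular neighborhood of $\Sigma$.
\end{lem}

\section{The Main Result}

We prove Theorem \ref{thm-main} in the following equivalent form.

\begin{thm}
If the hyperbolic manifold $M$ contains no closed embedded minimal surface, then $M$ is exceptional.
\end{thm}

A {\em barrier} in an end $\E$ is a smooth closed connected embedded surface in the interior of $\E$ which separates $C$ from the infinity of $\E$, and whose mean curvature vector vanishes nowhere. It is {\em convex} if this vector points to the side containing $C$, and {\em concave} otherwise.

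\begin{proof}
By \cite{Pi}, $M$ is not closed. We proceed in four steps.

\vspace{.2cm}

\noindent {\bf Step 1:} Every end contains a barrier. In a geometrically finite end, there is a convex one.

\vspace{.2cm}

\noindent {\em Proof of Step 1:} In a cusp, take a horospherical torus. In a geometrically finite end, smooth a distant equidistant surface of the convex core; the result is strictly convex. Now let $\E$ be a geometrically infinite end. Note that $g$ is hyperbolic on $\E$.

For a domain $U$, let $H_{\partial U}$ be the tangential divergence of the outer unit normal of $\partial U$. Choose a smooth function $h_+\geq 0$, supported in a compact set $K\supset C$, with $h_+>H_{\partial C}$ on $\partial C$. Put
$$A=|\partial C|+\int_M h_+,$$
and let $K'$ be given by Lemma \ref{diamlem}. Take a smooth compact domain $D$ containing $K'$ in its interior. Choose a smooth function $h_-\geq0$ which vanishes on $K'$ and satisfies $-h_-<H_{\partial D}$ on $\partial D$. Set $h=h_+-h_-$. By compactness and lower semicontinuity, the functional
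$$\F(U)=|\partial U|-\int_{U-C}h$$
has a minimizer $U$ among the sets of finite perimeter with $C\subset U\subset D$.

The minimizer stays away from both obstacles. Indeed, let $V$ be a thin outer collar of $\partial C$, and let $X$ be the outer unit normal field of the parallel surfaces in $V$. Then $\dv X<h$ on $V$, and the divergence theorem gives
$$\F(U\cup V)-\F(U)\leq\int_{V-U}(\dv X-h).$$
So $V\subset U$, up to a null set. In the same way, $\dv X>h$ on a thin inner collar $V'$ of $\partial D$, and
$$\F(U-V')-\F(U)\leq\int_{V'\cap U}(h-\dv X).$$
So $U$ misses $V'$, up to a null set. By interior regularity \cite[Part III]{Ma} and the first variation formula, $\partial U$ is a smooth closed embedded surface in $D-C$ with $H_{\partial U}=h$. Since $\F(U)\leq\F(C)$, we also have $|\partial U|\leq A$.

The surface $\partial U\cap\E$ is homologous mod $2$ to $\partial\E$. Hence one of its components $F$ is nonzero in $H_2(\E;\BZ_2)=\BZ_2$, and so separates $C$ from the infinity of $\E$. As $h=0$ on $K'-K$, Lemma \ref{diamlem} applies to $F$:
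\begin{itemize}
\item If $F$ meets $K$, then $F\subset K'$, and $h\geq0$ on $F$.
\item If $F$ misses $K$, then $h\leq 0$ on $F$.
\end{itemize}
Thus the mean curvature of $F$ does not change sign. It is not identically zero, by our hypothesis on $M$. Move $F$ by mean curvature flow for a short time. By the strong maximum principle, its mean curvature becomes nowhere zero, and we have a barrier. \hfill $\Box$

\vspace{.2cm}

Fix one barrier in each end, taking it convex in the geometrically finite ends. Call an end convex or concave according to its barrier. Let $\Omega\supset C$ be the compact domain bounded by the barriers.

\vspace{.2cm}

\noindent {\bf Step 2:} Some end is convex.

\vspace{.2cm}

\noindent {\em Proof of Step 2:} Otherwise Lemma \ref{minmaxlem} applies to $\Omega$, and gives a constant $A$ and a minimal surface in each sufficiently large truncation. Take a component which meets $\Omega$. By Corollary \ref{trapcor} with $K=\Omega$, it is minimal for the hyperbolic metric once the truncation is large enough. This is a contradiction. \hfill $\Box$

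\vspace{.2cm}

\noindent {\bf Step 3:} Every incompressible surface $G\subset M$ is parallel to a component of $\partial\Mb$ which faces a concave end.

\vspace{.2cm}

\noindent {\em Proof of Step 3:} Isotope $G$ into the interior of $C$. Take a truncation $(D,g_D)$ as in Corollary \ref{trapcor}, for $K=\Omega$ and $A=|G|$. Let $N$ be what is left of $D$ after removing everything beyond the convex barriers. Then $\partial N$ is strictly mean convex for $g_D$. Every component of $M-N$ is unbounded, so a ball in $M$ whose boundary is in $N$ lies in $N$. Hence $N$ is irreducible.

Let $\Sigma\subset N$ be the stable minimal surface given by Lemma \ref{LAlem}. By Corollary \ref{trapcor} and our hypothesis on $M$, it misses $\Omega$. But $N-\Omega$ lies in the concave ends. So $\Sigma$ lies in a concave end, and $G$ can be isotoped into that end. Now apply Lemma \ref{toplem}(2). \hfill $\Box$

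\vspace{.2cm}

\noindent {\bf Step 4:} $M$ is exceptional.

\vspace{.2cm}

\noindent {\em Proof of Step 4:} By Step 2, some component $S$ of $\partial\Mb$ faces a convex end. Let $W$ be the compression body with $\partial_+W=S$ given by Lemma \ref{toplem}(1). By Step 3, each component $G$ of $\partial_-W$ cobounds a product region with a component of $\partial\Mb$ facing a concave end. That component is not $S$. So the product region misses $S$, and lies on the side of $G$ opposite to $W$.

Therefore $\Mb$ is $W$ with a collar attached to each component of $\partial_-W$. Thus $\Mb$ is a compression body whose inner ends are all concave. By our choice of barriers, a concave end is a cusp or is geometrically infinite.
\end{proof}

\section{Final Remarks}

\subsection{Exceptional Manifolds.} \

\vspace{.2cm}

We return to the hyperbolic metric. Both parts of Theorem \ref{thm-exc} come from attaching a $1$-handle which is too thin for a closed minimal surface to pass through. The construction is the classical Klein combination, and the estimate is a hyperbolic version of Hildebrandt's cone theorem \cite{Hi}.

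\begin{lem} \label{handlelem}
Let $N=\BH^3/\Gamma$ be an orientable hyperbolic manifold with nonempty conformal boundary. There is a complete orientable hyperbolic manifold $M$, obtained topologically by attaching a $1$-handle along the conformal boundary of $N$, and a totally geodesic plane $P\subset M$, such that:
\begin{enumerate}
\item $M-P$ is isometric to the complement of two half-spaces in $N$.
\item Every parabolic in $\pi_1(M)=\Gamma*\BZ$ is conjugate to a parabolic in $\Gamma$.
\item Every closed minimal surface in $M$ is disjoint from $P$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the Klein model $\{y\in\BR^3:|y|<1\}$, and put $b=0.95$. Two small round disks in the domain of discontinuity bound half-spaces which embed disjointly in $N$. Identify each with $\{y_3\geq-b\}$, and delete $\{y_3>0\}$ from both. Glue the two boundary planes so that the result is orientable, and the two collars $\{-b\leq y_3\leq0\}$ join to form the slab
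$$Q=\{|y_3|\leq b\}.$$
Let $M$ be the resulting manifold, and let $P=\{y_3=0\}\subset Q$. The collars have positive width, so $M$ is complete, and (1) holds.

A sufficiently short loop which meets $P$ stays in the simply connected set $Q$. A parabolic is represented by arbitrarily short essential loops, and these must therefore lie in $M-P$. This proves (2).

For (3), we first make a computation on an arbitrary minimal surface in $\BH^3$. Put $w=(1-|y|^2)^{-1/2}$. The hyperboloid coordinates $w,wy_1,wy_2,wy_3$ all satisfy $\Delta f=2f$ on the surface. Hence the operator
$$Lf=w^{-2}\dv(w^2\nabla f)$$
satisfies $Ly_i=0$ and $L(y_i^2)=2|\nabla y_i|^2$. The Klein metric is $w^2|dy|^2+w^4(y\cdot dy)^2$. So a hyperbolic unit vector $v$ has
$$w^{-4}\leq v_1^2+v_2^2+v_3^2\leq w^{-2}.$$
Every tangent plane contains a unit vector with $v_3=0$. It follows that
\begin{equation} \label{eq-sub}
L(y_1^2+y_2^2)\geq 2w^{-4},\qquad L(y_3^2)\leq 2w^{-2}.
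\end{equation}

Now let $\Sigma$ be a closed minimal surface in $M$, and let $\wt\Sigma$ be its preimage in $\BH^3$. We normalize the covering so that $Q$ lifts to the standard slab. Since $Q$ embeds in $M$, this slab contains at most one point of each orbit. So the limit set lies in the two caps $\{|y_3|\geq b\}$ of the unit sphere, where $y_1^2+y_2^2\leq1-b^2<\frac1{10}$. As $\Sigma$ is compact, $\wt\Sigma$ accumulates on the sphere only at limit points. By \eqref{eq-sub}, $y_1^2+y_2^2$ has no local maximum on $\wt\Sigma$. Therefore $y_1^2+y_2^2<\frac1{10}$ on $\wt\Sigma$.

Consequently $\Sigma'=\wt\Sigma\cap\{|y_3|\leq\frac12\}$ is compact, and $w^2<2$ on it. Consider
$$u=y_1^2+y_2^2-\tfrac12y_3^2 .$$
By \eqref{eq-sub}, $Lu\geq w^{-4}(2-w^2)>0$ on $\Sigma'$. So, if $\Sigma'$ is nonempty, the maximum of $u$ on it is attained where $|y_3|=\frac12$. There $u<\frac1{10}-\frac18<0$. As $u\geq0$ on $P$, we conclude that $\Sigma\cap P=\emptyset$.
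\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exc}]
By Lemma \ref{handlelem}(1) and (3), every closed minimal surface in $M$ is also a closed minimal surface in $N$.

(1) Let $N=\BH^3/\BZ^2$, where $\BZ^2$ acts on the upper half-space by horizontal translations. The height $z$ descends to $N$, and $\Delta(1/z)=2/z>0$ on any minimal surface. So $N$ has no closed minimal surface, and neither does $M$.

The manifold $M$ is the interior of $T^2\times[0,1]$ with a $1$-handle attached on one side. Its inner end is the rank-$2$ cusp of $N$, and it has no other cusps by Lemma \ref{handlelem}(2). Its other end has genus $2$ and faces a closed conformal boundary, so it is geometrically finite. The group $\BZ^2*\BZ$ is neither free nor a surface group, so $M$ is not of Type I or II.

(2) Let $N\simeq S\times\BR$ be singly degenerate and cusp-free. Then $M$ is cusp-free, and is the interior of a compression body with group $\pi_1(S)*\BZ$. Its inner end is the geometrically infinite end of $N$, which the construction leaves unchanged. So $M$ is of Type III. If $M$ contains a closed embedded minimal surface, then so does $N$.
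\end{proof}

\subsection{The Remaining Cases.} \

\vspace{.2cm}

The examples above locate the gap in \cite{Co}. Step 3 of the proof there minimizes area in the class of a convex end, inside a truncated manifold, and relies on the minimizer meeting the compact core. In a compression body, the outer end is homologous to the union of the inner ends. The minimizer can then lie entirely in the inner ends, where the metric was altered.

\vspace{.1cm}

\noindent $\diamond$ {\bf Type III with only cusps as inner ends:} The assertion of \cite{Co} is false for this class, by Theorem \ref{thm-exc}(1). We do not determine which of its members contain closed minimal surfaces.

\vspace{.1cm}

\noindent $\diamond$ {\bf Type III with a geometrically infinite inner end:} Here we neither prove nor disprove the assertion of \cite{Co}. By Theorem \ref{thm-exc}(2), a proof would settle the singly degenerate case of Type I. That case is left open in \cite[Section 4]{Co}, and to our knowledge it is still open. The analogous question for doubly degenerate manifolds is related in \cite{CHLV} to the Hass--Thurston conjecture on minimal foliations.

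\end{document}
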